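\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{weak_comp_ax*}{Weak comparison axiom}
\newtheorem*{ext_ax*}{Extension axiom}

\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\numberwithin{equation}{section}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title[Conformal duality]{Conformal duality for the minimal eigenvalue and the isoperimetric constant}
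\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spherical volume, bottom of the spectrum, Cheeger constant, conformal class}
\subjclass[2020]{Primary 53C23; Secondary 53C24, 58J50}

\begin{abstract}
We prove that the minimal eigenvalue of a closed $n$-manifold $M$ equals $nT(M)^{2/n}$, where $T$ is the spherical volume, and that the isoperimetric constant of $M$ is a homological invariant. This answers a question of Kotschick. We also prove a conformal version of the rigidity theorem of Besson, Courtois, and Gallot for the bottom of the $p$-spectrum, for $\frac{n-1}{n-2}\leq p\leq n$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a connected closed smooth manifold of dimension $n\geq 2$. We study two invariants of $M$ that are obtained from the geometry of the universal covering by a min-max over conformal classes.

For a Riemannian metric $g$ on $M$ let $\lambda_0(g)$ be the bottom of the spectrum of the Laplacian on the universal covering, and let $i(g)$ be the Cheeger constant of this covering. The \emph{minimal eigenvalue} and the \emph{isoperimetric constant} of $M$ are
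\[ \Lambda_0(M):=\inf_{[g]}\sup_{g'\in[g]}\lambda_0(g')\Vol(M,g')^{2/n},\qquad
I(M):=\inf_{[g]}\sup_{g'\in[g]} i(g')\Vol(M,g')^{1/n}, \]
where $[g]$ runs through the conformal classes on $M$. The first of them goes back to Besson, Courtois, and Gallot \cite{BCG91}. Both are discussed in Kotschick's survey \cite{Ko}, section 3, as the lower end of the chain
\[ I(M)^n\leq 2^n\Lambda_0(M)^{n/2}\leq 2^nn^{n/2}\,T(M)\leq\lambda(M)^n\leq h(M)^n. \]
Here $T$ is the spherical volume, $\lambda$ the minimal volume entropy, and $h$ the minimal topological entropy.

Brunnbauer \cite{Br}, extending work of Babenko and Sabourau, proved that $T(M)$ and $\lambda(M)$ are determined by the class that $M$ represents in the homology of its fundamental group. Kotschick asked whether the same is true for $\Lambda_0$ and $I$. He pointed out that the supremum in their definition makes the axioms of \cite{Br} hard to verify. Our first result answers his question.

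\begin{thm}\label{main_intro}
Let $M$ be a connected closed smooth manifold of dimension $n\geq2$.
\begin{enumerate}
\item $\Lambda_0(M)=n\,T(M)^{2/n}$.
\item Let $N$ be another such manifold of dimension $n$, with the same fundamental group $\pi$ and the same orientation character. If the fundamental classes of $M$ and $N$ have the same image in the homology of $\pi$, with coefficients twisted by this character, then
\[ \Lambda_0(M)=\Lambda_0(N)\qquad\text{and}\qquad I(M)=I(N). \]
\end{enumerate}
\end{thm}

The inequality $\leq$ in the first part is due to Besson, Courtois, and Gallot. The reverse inequality is an existence statement: the value $nT(M)^{2/n}$ is reached, up to an arbitrarily small error, in \emph{every} conformal class.

The proof removes the supremum by convex duality. For $1\leq p\leq n$ let $\mu_p(g)$ be the bottom of the $p$-spectrum of the universal covering, so that $\mu_1=i$ and $\mu_2=\lambda_0$. We show that the supremum of $\mu_p^{n/p}\Vol$ over a conformal class is the infimum of an explicit conformally invariant energy (Theorem \ref{duality}). For $p=2$ it is the infimum of the $n$-energies of equivariant maps to the unit sphere of $L^2(\tilde M)$. For the first positive eigenvalue of a closed manifold, the relation between conformal suprema and maps to spheres is well known from the work of Li and Yau \cite{LY}, El~Soufi and Ilias \cite{EI}, and Karpukhin and Stern \cite{KS}. In our situation the problem is convex, and no extremal map has to be constructed. (The duality is proved in section \ref{dual_section}, and the two parts of Theorem \ref{main_intro} in sections \ref{spher_section} and \ref{hom_section}.)

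In section \ref{hyp_section} we combine the duality with the barycenter method. This gives a sharp inequality in each conformal class, together with its equality case.

\begin{thm}\label{hyp_intro}
Let $f:M\to N$ be a map of degree $d\neq0$ between connected closed oriented manifolds of dimension $n\geq3$, and let $g_0$ be a metric of constant curvature $-1$ on $N$. Let $\frac{n-1}{n-2}\leq p\leq n$. Then every conformal class $[g]$ on $M$ satisfies
\[ \sup_{g'\in[g]}\mu_p(g')^{n/p}\Vol(M,g')\;\geq\;|d|\Big(\frac{n-1}{p}\Big)^n\Vol(N,g_0). \]
Equality holds if and only if $f$ is homotopic to a conformal covering $(M,g)\to(N,g_0)$.
\end{thm}

For the identity map and $p=2$ this reads as follows.

\begin{cor}
Let $M$ be a closed oriented hyperbolic manifold of dimension $n\geq3$. A conformal class on $M$ that contains no hyperbolic metric contains a smooth metric $g$ with the hyperbolic volume and with $\lambda_0(g)>(n-1)^2/4$.
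\end{cor}

For $p\geq2$ the inequality of Theorem \ref{hyp_intro} also follows from Theorem \ref{main_intro} and the lower bound for the spherical volume in \cite{BCG95}. The theorem gets stronger as $p$ decreases. To reach exponents $p<2$ we improve the exponent in the determinant inequality of \cite{BCG95} from $\frac12$ to $\frac1{n-1}$. The equality case in \cite{BCG95} uses a Lipschitz bound that comes from the entropy. Here only an integral bound is available.

Two questions are not settled by this paper. We do not know whether $h$ is a homological invariant. Nor do we know whether Theorem \ref{hyp_intro} holds for $p=1$, which would determine $I(M)$ for hyperbolic manifolds.

The next section contains the definitions and two elementary tools.

\section{Analytic preliminaries}\label{prelim}

As in \cite{Br} we work relative to an epimorphism $\phi:\pi_1(M)\twoheadrightarrow\pi$. We write $\tilde M$ for the covering associated to $\ker\phi$ and mostly omit $\phi$ from the notation. The invariants of the introduction belong to $\phi=\Id$. Throughout,
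\[ 1\leq p\leq n\qquad\text{and}\qquad q:=n/p\geq1. \]

\subsection{The bottom of the $p$-spectrum}

\begin{defn}
For a smooth metric $g$ on $M$, lifted to $\tilde M$, put
\[ \mu_p(g):=\inf_u\frac{\int_{\tilde M}|du|^p\,dV_g}{\int_{\tilde M}|u|^p\,dV_g}, \]
where $u\neq0$ is smooth with compact support. Define
\[ C_p(M,[g]):=p^n\sup_{g'\in[g]}\mu_p(g')^{q}\Vol(M,g')\qquad\text{and}\qquad C_p(M):=\inf_{[g]}C_p(M,[g]). \]
\end{defn}

Since $\tilde M$ is complete, $\mu_p(g)$ does not change if one admits all Lipschitz functions $u$ with $u,|du|\in L^p$. By the coarea formula $\mu_1$ is the Cheeger constant. Thus for $\phi=\Id$ we have
\[ C_1(M)=I(M)^n\qquad\text{and}\qquad C_2(M)=2^n\Lambda_0(M)^{n/2}. \]
For $p\leq r$ the test function $|u|^{r/p}$ and H\"older's inequality give $p\,\mu_p^{1/p}\leq r\,\mu_r^{1/r}$. Hence
\begin{equation}\label{monotone}
C_p(M,[g])\leq C_r(M,[g])\qquad\text{for } p\leq r.
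\end{equation}

\subsection{A convex integrand}

For $b\in\R$ and $t>0$ define
\begin{equation}\label{theta}
\theta(b,t):=\sup_{m>0}\big(b\,m^{1-1/q}-t\,m\big)=c_q\,\frac{\max(b,0)^q}{t^{\,q-1}},\qquad c_q:=\frac{(q-1)^{q-1}}{q^q}.
\end{equation}
Here and below $0^0=1$. The function $\theta$ is continuous, convex, and positively homogeneous of degree one.

\begin{lem}\label{theta_lem}
\begin{enumerate}
\item If $b\geq0$ and $s>1$, then $\theta(b,s-1)\geq(b/s)^q$.
\item Let $w,m\geq0$ and $\kappa>0$ be numbers such that $wb-mt\leq\kappa\,\theta(b,t)$ for all $b\geq0$ and $t>0$. Then $w\leq\kappa^{1/q}m^{1-1/q}$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim insert $m=(b/s)^q$ in \eqref{theta}; the case $b=0$ is trivial.

For the second claim take $b=1$. If $q=1$, let $t\to0$. If $q>1$ and $m>0$, take $t=(1-1/q)(m/\kappa)^{-1/q}$. Then the supremum in \eqref{theta} is attained at $m/\kappa$, so that $w-mt\leq\kappa(m/\kappa)^{1-1/q}-mt$. The case $m=0$ follows in the limit, because the hypothesis is preserved when $m$ is increased.
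\end{proof}

\subsection{Smoothing of measures}

We identify a function $m$ on $(M,g)$ with the measure $m\,dV_g$.

\begin{lem}\label{smoothing}
For every $\varepsilon>0$ there is a smooth family $(\varphi_z)$ of $(1+\varepsilon)$-bi-Lipschitz diffeomorphisms of $(M,g)$, isotopic to the identity, and a probability measure $dz$ on the parameter set with the following properties. The operator $P\nu:=\int(\varphi_z)_*\nu\,dz$ maps finite measures to smooth functions, and some power $P^k$ maps all non-zero measures $\nu\geq0$ to positive functions.
\end{lem}

\begin{proof}
Choose vector fields $X_1,\ldots,X_\ell$ that span every tangent space, and let $\varphi_z$ be the time-one map of $\sum z_iX_i$. For $z$ in a small ball around $0\in\R^\ell$ these maps are $(1+\varepsilon)$-bi-Lipschitz, and $(x,z)\mapsto(x,\varphi_z(x))$ is a submersion. Let $dz$ have a smooth density that is compactly supported in this ball and positive at $0$. Then $P$ has a smooth non-negative kernel that is positive on the diagonal. As $M$ is compact and connected, the kernel of some power of $P$ is positive everywhere.
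\end{proof}

\section{The dual problem}\label{dual_section}

In this section we express the supremum $C_p(M,[g])$ as an infimum.

\begin{defn}\label{system_def}
A \emph{system} is a finite family $u=(u_1,\ldots,u_k)$ of compactly supported Lipschitz functions on $\tilde M$. It defines two functions on $M$,
\[ s_u(x):=\sum_j\sum_{\tilde x}|u_j(\tilde x)|^p\qquad\text{and}\qquad b_u(x):=\sum_j\sum_{\tilde x}|du_j(\tilde x)|_g^p, \]
where $\tilde x$ runs through the fiber over $x$. The system is \emph{admissible} if $s_u>1$ everywhere. In this case its \emph{energy} is
\[ \En(u,g):=\int_M\theta(b_u,s_u-1)\,dV_g=c_q\int_M\frac{b_u^{\,q}}{(s_u-1)^{q-1}}\,dV_g. \]
\end{defn}

Smooth admissible systems exist by compactness. Since $pq=n$, the energy depends only on the conformal class of $g$.

\begin{thm}\label{duality}
For every smooth metric $g$ on $M$,
\[ C_p(M,[g])=p^n\inf_u\En(u,g). \]
The infimum may be taken over all admissible systems or over the smooth ones only.
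\end{thm}

\begin{proof}
Call a smooth function $m\geq0$ on $M$ \emph{feasible} if
\begin{equation}\label{feasible}
\int_M s_u\,m\,dV_g\leq\int_M b_u\,m^{1-1/q}\,dV_g
\end{equation}
for all smooth systems $u$. By approximation \eqref{feasible} then holds for all systems. Since $m^{1-1/q}$ is concave in $m$, the feasible functions form a convex set.

A positive function $m$ is feasible if and only if the metric $m^{2/n}g$ has $\mu_p\geq1$. This metric has volume $\int m\,dV_g$, and $\mu_p^q\Vol$ is invariant under scaling. Therefore
\begin{equation}\label{primal}
p^{-n}C_p(M,[g])=\sup\Big\{\int_M m\,dV_g \Bigm| m>0\text{ feasible}\Big\},
\end{equation}
where the supremum of the empty set is zero. If $m>0$ is feasible and $u$ is admissible, then \eqref{feasible} and \eqref{theta} give
\begin{equation}\label{weak_duality}
\int_M m\,dV_g\leq\int_M\big(b_u\,m^{1-1/q}-(s_u-1)m\big)\,dV_g\leq\En(u,g).
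\end{equation}

Let $E$ be the infimum of the energies of the smooth admissible systems. We may assume $E>0$. It remains to find positive feasible functions whose integrals are almost $E$.

\emph{Step 1: separation.} The pairs $(b_u,s_u)$ of all smooth systems form a convex cone $\mathcal{C}\subset C(M)\times C(M)$ containing $0$, since systems may be scaled and concatenated. The set
\[ \mathcal{O}:=\Big\{(b,s,r)\in C(M)\times C(M)\times\R\Bigm| s>1,\ \int_M\theta(b,s-1)\,dV_g<r\Big\} \]
is open, convex, and disjoint from $\mathcal{C}\times\{E\}$. By the theorems of Hahn--Banach and Riesz there are signed measures $w,m$ on $M$ and numbers $a,\alpha$ such that
\[ \ell(b,s,r):=a\,r-w(b)+m(s) \]
is greater than $\alpha$ on $\mathcal{O}$ and at most $\alpha$ on $\mathcal{C}\times\{E\}$. For a smooth admissible system $u$ and large $r$ we have $\ell(b_u,s_u,r)>\alpha\geq\ell(b_u,s_u,E)$. Thus $a>0$, and we may assume $a=1$. Since $\mathcal{C}$ is a cone containing $0$, we get $\alpha\geq E$ and
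\[ m(s_u)\leq w(b_u)\qquad\text{for all smooth systems } u. \]
The inequality on $\mathcal{O}$ now says that
\[ w(b)-m(t)-\int_M\theta(b,t)\,dV_g\leq m(1)-E \]
for all continuous $b$ and all continuous $t>0$. The left-hand side is positively homogeneous in $(b,t)$. Hence it is never positive, and
\[ m(1)\geq E. \]
Taking $b=0$ shows $m\geq0$. Taking $b\leq0$ and letting $t\to0$ shows $w\geq0$.

\emph{Step 2: smoothing.} Call a pair $(w,m)$ of non-negative measures \emph{$\kappa$-good} if
\[ m(s_u)\leq\kappa\,w(b_u)\qquad\text{and}\qquad w(b)-m(t)\leq\kappa\int_M\theta(b,t)\,dV_g \]
for all smooth systems $u$ and all continuous functions $b$ and $t>0$. The pair from Step~1 is $1$-good.

Let $\varphi$ be one of the diffeomorphisms of Lemma \ref{smoothing}. It has a lift $\tilde\varphi$ that commutes with the deck transformations, and
\[ s_{u\circ\tilde\varphi}=s_u\circ\varphi,\qquad b_{u\circ\tilde\varphi}\leq(1+\varepsilon)^p\,b_u\circ\varphi,\qquad\varphi_*dV_g\leq(1+\varepsilon)^n\,dV_g. \]
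So if $(w,m)$ is $\kappa$-good, then $(\varphi_*w,\varphi_*m)$ is $(1+\varepsilon)^n\kappa$-good. By averaging, the same holds for $(Pw,Pm)$.

Suppose that a $\kappa$-good pair $(w,m)$ consists of smooth functions. Test the second condition with $(b\zeta,t\zeta)$, where $b\geq 0$ and $t>0$ are constants and $\zeta$ is any positive continuous function. This shows that the hypothesis of Lemma \ref{theta_lem}\,(2) holds at every point. Hence
\[ \int_M s_u\,m\,dV_g\leq\kappa^{1+1/q}\int_M b_u\,m^{1-1/q}\,dV_g, \]
which means that $\kappa^{-q-1}m$ is feasible.

Now return to the pair from Step 1. We have shown that $m_1:=(1+\varepsilon)^{-n(q+1)}Pm$ is feasible, and that some positive multiple $m_2$ of the positive function $P^km$ is feasible. So $(1-\varepsilon)m_1+\varepsilon m_2$ is positive and feasible. Its integral is at least $(1-\varepsilon)(1+\varepsilon)^{-n(q+1)}E$, and we let $\varepsilon\to0$.
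\end{proof}

Because the supremum has disappeared, we may now use metrics that are not smooth. By a \emph{measurable metric} we mean a measurable field of scalar products that is bounded above and below by constant multiples of a smooth metric.

\begin{rem*}
By mollification, a measurable metric $g$ is the limit almost everywhere of smooth metrics $g_i$ with common upper and lower bounds. Dominated convergence gives $\En(u,g_i)\to\En(u,g)$. Consequently
\begin{equation}\label{plateau}
C_p(M)=p^n\inf_{u,g}\En(u,g),
\end{equation}
where $u$ runs through the admissible systems and $g$ through the measurable metrics.
\end{rem*}

\section{Minimal eigenvalue and spherical volume}\label{spher_section}

We use the definition of the spherical volume from \cite{Br}, section 6. Let $\mathcal{N}$ be the set of equivariant Lipschitz maps $F$ from $\tilde M$ to the non-negative part of the unit sphere of $L^2(\tilde M)$. The pull-back $g^F$ of the scalar product is defined almost everywhere and descends to $M$. Then
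\[ T(M):=\inf_{F\in\mathcal{N}}\Vol(M,g^F). \]
We write $|dF|_g^2:=\tr_g g^F$.

\begin{prop}\label{n_energy}
For every smooth metric $g$ on $M$,
\[ \sup_{g'\in[g]}\mu_2(g')^{n/2}\Vol(M,g')=\inf_{F\in\mathcal{N}}\int_M|dF|_g^n\,dV_g. \]
\end{prop}

\begin{proof}
The inequality $\leq$ is the argument of \cite{BCG91}. Let $(e_j)$ be an orthonormal basis of $L^2(D)$, where $D\subset\tilde M$ is a measurable fundamental domain. The translates $\gamma e_j$ form an orthonormal basis of $L^2(\tilde M)$. For $F\in\mathcal{N}$ put $u_j(x):=\langle F(x),e_j\rangle$, so that $u_j(\gamma^{-1}x)=\langle F(x),\gamma e_j\rangle$. For every $g'\in[g]$, Parseval's identity gives
\[ \sum_j\int_{\tilde M}u_j^2\,dV_{g'}=\Vol(M,g')\qquad\text{and}\qquad\sum_j\int_{\tilde M}|du_j|_{g'}^2\,dV_{g'}=\int_M|dF|_{g'}^2\,dV_{g'}. \]
By H\"older's inequality and the conformal invariance of the $n$-energy,
\[ \mu_2(g')\Vol(M,g')\leq\int_M|dF|_{g'}^2\,dV_{g'}\leq\Big(\int_M|dF|_g^n\,dV_g\Big)^{2/n}\Vol(M,g')^{1-2/n}. \]

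Conversely, let $u=(u_1,\ldots,u_k)$ be an admissible system for $p=2$. Choose non-negative unit vectors $e_1,\ldots,e_k\in L^2(D)$ with disjoint supports and define
\[ F(x):=s_u(x)^{-1/2}\sum_j\sum_{\gamma\in\pi}|u_j(\gamma^{-1}x)|\;\gamma e_j. \]
Then $F\in\mathcal{N}$. At a vector of length $r$, the differential of the radial projection to the unit sphere has norm at most $1/r$. Hence $|dF|_g^2\leq b_u/s_u$, and Lemma \ref{theta_lem}\,(1) yields $\int_M|dF|_g^n\,dV_g\leq\En(u,g)$. Theorem \ref{duality} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_intro}\,\textup{(1)}]
By Proposition \ref{n_energy} it suffices to show that
\[ \inf_g\int_M|dF|_g^n\,dV_g=n^{n/2}\Vol(M,g^F) \]
for every $F\in\mathcal{N}$. The inequality $\geq$ is the inequality between the arithmetic and the geometric mean. As in the remark above, the infimum does not change if measurable metrics are admitted. For the measurable metric $g_\varepsilon:=g^F+\varepsilon g$ we have $|dF|^2_{g_\varepsilon}\leq n$, and $\Vol(M,g_\varepsilon)\to\Vol(M,g^F)$ as $\varepsilon\to0$.
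\end{proof}

\section{Homological invariance}\label{hom_section}

We recall the criterion of \cite{Br}. It concerns real-valued invariants $J_\phi(X)$ of connected finite $n$-dimensional simplicial complexes $X$ together with homomorphisms $\phi:\pi_1(X)\to\pi$.

A simplicial map $f:X\to Y$ is \emph{strictly $(n,d)$-monotone} if exactly $d$ open $n$-simplices of $X$ lie over each open $n$-simplex of $Y$. An \emph{extension} $(X',\phi')$ of $(X,\phi)$ is obtained by attaching finitely many cells of dimensions between $1$ and $n-1$, in such a way that $X$ is a subcomplex of $X'$ and $\phi'$ restricts to $\phi$.

\begin{weak_comp_ax*}
Let $f:X\to Y$ be strictly $(n,d)$-monotone, let $\phi=\psi\circ f_*$, and let $f$ induce an isomorphism $\pi_1(X)/\ker\phi\to\pi_1(Y)/\ker\psi$. Then $J_\phi(X)\leq d\cdot J_\psi(Y)$.
\end{weak_comp_ax*}

\begin{ext_ax*}
If $\phi$ is surjective and $(X',\phi')$ is an extension of $(X,\phi)$, then $J_{\phi'}(X')=J_\phi(X)$.
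\end{ext_ax*}

\begin{thm*}[\cite{Br}, Theorem 7.1]
Suppose that $J$ satisfies both axioms. Let $M$ and $N$ be connected closed manifolds of dimension $n\geq3$, with epimorphisms $\phi$ and $\psi$ from their fundamental groups to $\pi$. Assume that both orientation characters are induced by one homomorphism $\rho:\pi\to\mathbb{Z}_2$, and that the two fundamental classes have the same image in the homology of $\pi$ with integer coefficients twisted by $\rho$. Then $J_\phi(M)=J_\psi(N)$.
\end{thm*}

Formula \eqref{plateau} shows how to extend $C_p$ to complexes.

\begin{defn}
Let $\tilde X$ be the covering of $X$ associated to $\ker\phi$, equipped with the standard piecewise Euclidean metric $g_X$. Define admissible systems on $\tilde X$ as in Definition \ref{system_def}, so that $s_u>1$ is required on all of $X$. For a measurable metric $g$ on the open $n$-simplices of $X$, bounded above and below by multiples of $g_X$, define $\En(u,g)$ by integration over these simplices. Put
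\[ C_{p,\phi}(X):=p^n\inf_{u,g}\En(u,g). \]
\end{defn}

By \eqref{plateau} this agrees with the earlier definition if $X$ is a smoothly triangulated manifold.

\begin{lem}
The invariant $C_p$ satisfies the weak comparison axiom.
\end{lem}

\begin{proof}
Let $u$ be an admissible system on $\tilde Y$ and $g$ a measurable metric on $Y$. The map $f$ has a lift $\tilde f:\tilde X\to\tilde Y$ that is equivariant with respect to the given isomorphism of the deck groups. In particular $\tilde f$ is proper. So $u':=u\circ\tilde f$ is a system on $\tilde X$, and it is admissible because $s_{u'}=s_u\circ f$.

On the $n$-simplices of $X$ on which $f$ is injective we use the metric $f^*g$. Together they contribute $d\cdot\En(u,g)$ to the energy of $u'$. On the other $n$-simplices we use the metric $f^*g_Y+\delta g_X$. There $b_{u'}$ is bounded independently of $\delta>0$, since the functions $u_j$ are Lipschitz, and $s_{u'}-1$ is bounded away from zero. The volume of these simplices tends to zero with $\delta$, and hence so does their contribution.
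\end{proof}

\begin{lem}
The invariant $C_p$ satisfies the extension axiom.
\end{lem}

\begin{proof}
Since $\phi$ is surjective, $\tilde X$ is the full preimage of $X$ in $\tilde X'$. The complexes $X$ and $X'$ have the same $n$-simplices. So an admissible system on $\tilde X'$ restricts to an admissible system on $\tilde X$ with the same energy.

Conversely, let $u$ be admissible on $\tilde X$. Extend each $u_j$ to a compactly supported Lipschitz function on $\tilde X'$. For the extended system, the set $\{s_u\leq1\}\subset X'$ is compact and disjoint from $X$. We may therefore add finitely many bump functions supported in $\tilde X'\setminus\tilde X$ to obtain an admissible system. This does not change the energy.
\end{proof}

Brunnbauer's theorem now gives the following.

\begin{thm}\label{hom_thm}
Let $(M,\phi)$ and $(N,\psi)$ be as in the theorem above. Then $C_{p,\phi}(M)=C_{p,\psi}(N)$ for all $1\leq p\leq n$. \qed
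\end{thm}

For $n\geq3$, part (2) of Theorem \ref{main_intro} consists of the cases $p=1$ and $p=2$ for the universal coverings. For $n=2$ there is nothing to prove, since a closed surface is determined by its fundamental group.

\begin{cor}
The invariants $I$ and $\Lambda_0$ are homotopy invariants of closed manifolds. They do not change under connected sums with simply connected manifolds. \qed
\end{cor}

\section{Conformal classes and hyperbolic manifolds}\label{hyp_section}

In this section we prove Theorem \ref{hyp_intro}. Here $\tilde M$ is the universal covering and $n\geq3$. We orient $M$ so that $d>0$, and we put
\[ A:=d\,(n-1)^n\Vol(N,g_0). \]
We have to show $C_p(M,[g])\geq A$ and to determine the equality case.

\subsection{A determinant inequality}

For a positive definite symmetric $n\times n$ matrix $H$ of trace one define
\[ Q(H):=\frac{\det(nH)^{1/(n-1)}}{\det\big(\frac{n}{n-1}(\Id-H)\big)}. \]
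With the exponent $\frac12$ in place of $\frac1{n-1}$, the next lemma is contained in \cite{BCG95}, Appendice~B.

\begin{lem}\label{det_lem}
We have $Q(H)\leq1$. If $Q(H_i)\to1$, then $H_i\to\frac1n\Id$.
\end{lem}

\begin{proof}
Let $h_1,\ldots,h_n$ be the eigenvalues of $H$ and $e_k$ their elementary symmetric functions. Put $S:=1-\sum h_j^2=2e_2$. We claim that
\begin{equation}\label{two_steps}
\det(nH)^{1/(n-1)}\leq\frac{n}{n-1}\,S\leq\Big(\frac{n}{n-1}\Big)^n\prod_j(1-h_j).
\end{equation}

Let $a_k:=e_k/\binom nk$. By Newton's inequalities the quotients $a_k/a_{k-1}$ do not increase with $k$. Hence $a_n\leq a_1(a_2/a_1)^{n-1}$, which is the first inequality. For positive $h_j$ and $n\geq3$ it is strict unless all $h_j$ are equal.

The second inequality says that $G:=\prod(1-h_j)-2(1-\frac1n)^{n-1}e_2$ is non-negative. Among the minimum points of $G$ on the closed simplex $\{h_j\geq0,\ \sum h_j=1\}$ choose one with the fewest non-zero coordinates. Suppose that two non-zero coordinates $x$ and $y$ are different. If we vary them with $x+y$ fixed, then $G$ is an affine function of $xy$, and $xy$ lies in the interior of its range. So $G$ is constant under this variation and we can make $x$ zero, a contradiction. Thus $k$ of the coordinates equal $1/k$ and the others vanish. At this point
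\[ G=\Big(1-\frac1k\Big)\Big[\Big(1-\frac1k\Big)^{k-1}-\Big(1-\frac1n\Big)^{n-1}\Big]\geq0. \]
This proves \eqref{two_steps}.

Now let $Q(H_i)\to1$ and pass to a subsequence whose eigenvalues converge. If $S>0$ in the limit, then the limit satisfies \eqref{two_steps} with equality. So its eigenvalues are positive, and therefore equal. If $S=0$ in the limit, then the largest eigenvalue of $H_i$ is $1-\delta_i$ with $\delta_i\to0$. In this case $\prod(1-h_j)\geq\delta_i(1-\delta_i)$ and $S\leq2\delta_i$. The first inequality in \eqref{two_steps} gives $\limsup Q(H_i)\leq2(1-\frac1n)^{n-1}\leq\frac89$, a contradiction.
\end{proof}

\subsection{The barycenter map of a system}

By \eqref{monotone}, it is enough to prove the inequality and the necessity of the equality condition for the smallest exponent. So until the end of subsection \ref{equality_sub} let
\[ p=\frac{n-1}{n-2}. \]
Its conjugate exponent is $n-1\geq2$, and $q>1$. We write $|L|_1$ for the sum of the singular values of a linear map $L$. This is a norm.

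We use the barycenter construction of \cite{BCG95}. Let $B_\xi$, $\xi\in\partial\Hy^n$, be the Busemann functions of $\Hy^n=\tilde N$, normalized at a point $o$. Let $\nu_y$ be the visual probability measure of $y\in\Hy^n$. For a smooth admissible system $u$ and $x\in\tilde M$ put
\[ \nu(x):=\sum_j\sum_{\gamma\in\pi_1(M)}|u_j(\gamma^{-1}x)|^p\;\nu_{f_*(\gamma)o}. \]
This sum is locally finite, its coefficients are of class $C^1$, and its total mass is $s_u(x)$. We have $\nabla^2B_\xi=g_0-dB_\xi\otimes dB_\xi$. So the function $y\mapsto\int B_\xi(y)\,d\nu(x)(\xi)$ has positive definite Hessian, and it is proper. Let $F(x)$ be its minimum point. The map $F$ is equivariant, and it is $C^1$ by the implicit function theorem. It descends to a map $F:M\to N$ that is homotopic to $f$. Define
\[ H(x):=\frac1{s_u(x)}\int\nabla B_\xi\otimes\nabla B_\xi\,\big|_{F(x)}\,d\nu(x)(\xi)\qquad\text{and}\qquad\sigma:=p\,(b_u/s_u)^{1/p}. \]
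The endomorphism $H(x)$ is positive definite with trace one. By Lemma \ref{theta_lem}\,(1),
\begin{equation}\label{sigma_energy}
\int_M\sigma^n\,dV_g\leq p^n\,\En(u,g).
\end{equation}

\begin{lem}\label{jac_lem}
At every point of $M$,
\[ \big|(nH)^{-1/(n-1)}(\Id-H)\,dF\big|_1\leq\sigma\qquad\text{and}\qquad|\Jac F|\leq Q(H)\Big(\frac{\sigma}{n-1}\Big)^n. \]
Moreover $|d\tr H^2|\leq C(\sigma+|dF|)$, where $C$ depends only on $n$.
\end{lem}

\begin{proof}
Fix $x$. The summands of $\nu(x)/s_u(x)$ define a probability measure on the triples $(j,\gamma,\xi)$, and we write $\Ex$ for its expectation. Consider the unit vector $v:=\nabla B_\xi(F(x))$ and the covector $w:=p\,d_x\log|u_j\circ\gamma^{-1}|$. Then
\[ H=\Ex[v\otimes v]\qquad\text{and}\qquad\Ex|w|^p\leq\sigma^p. \]
Since $p>1$, a coefficient of $\nu$ that vanishes at $x$ also has vanishing derivative there. So differentiating the equation $\int\nabla B_\xi(F(x))\,d\nu(x)(\xi)=0$ gives
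\[ (\Id-H)\,dF=-\Ex[v\otimes w]. \]

Let $L:=(nH)^{-1/(n-1)}$. As $n-1\geq2$ and $|v|=1$, Jensen's inequality shows that $|Lv|^{n-1}\leq\langle L^{n-1}v,v\rangle$. Hence $\Ex|Lv|^{n-1}\leq\tr(L^{n-1}H)=1$, and by H\"older's inequality
\[ |L(\Id-H)\,dF|_1\leq\Ex\big[|Lv|\,|w|\big]\leq\sigma. \]
The inequality between the arithmetic and the geometric mean now gives
\[ \det L\cdot\det(\Id-H)\cdot|\Jac F|\leq(\sigma/n)^n, \]
which is the second claim.

Finally, the covariant derivative of $H$ is the sum of two terms. The variation of the weights contributes $\Ex[(w-\Ex w)\otimes v\otimes v]$, which has norm at most $2\sigma$. The variation of $F$ contributes a term of norm at most $C|dF|$, because the Hessians of the Busemann functions are bounded.
\end{proof}

From Lemmata \ref{det_lem} and \ref{jac_lem} and from \eqref{sigma_energy} we get
\begin{equation}\label{chain}
A=(n-1)^n\int_M\Jac F\,dV_g\leq\int_M Q(H)\,\sigma^n\,dV_g\leq\int_M\sigma^n\,dV_g\leq p^n\,\En(u,g).
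\end{equation}
By Theorem \ref{duality} this proves $C_p(M,[g])\geq A$.

\subsection{The equality case}\label{equality_sub}

We need the Riemannian form of Liouville's theorem. The continuity of $F$ is proved in \cite{GHP}, and the remaining assertions in \cite{LS}.

\begin{thm*}
Let $F\in W^{1,n}(M,N)$ be a non-constant map between connected closed oriented smooth Riemannian manifolds of dimension $n\geq3$. Suppose that almost everywhere $dF$ is a non-negative multiple of an orientation preserving isometry. Then $F$ agrees almost everywhere with a smooth conformal local diffeomorphism.
\end{thm*}

\begin{prop}\label{rigid}
If $C_p(M,[g])=A$, then $f$ is homotopic to a conformal covering.
\end{prop}

As in \cite{BCG95} and in Song's stability theorem \cite{So}, we control the barycenter maps only where $H$ is close to $\frac1n\Id$. We will show that the remaining set has small $n$-capacity. Duality is used once more to exclude concentration of the energy.

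\begin{proof}
By Theorem \ref{duality} there are smooth admissible systems $u^i$ whose energies tend to $E:=p^{-n}A$. Denote the associated objects by $b_i,s_i,\sigma_i,H_i,F_i$, and put
\[ \chi_i:=\tr H_i^2-\tfrac1n=\big|H_i-\tfrac1n\Id\big|^2. \]
All integrals below are taken over $(M,g)$. By \eqref{chain} we have $\int\sigma_i^n\to A$ and $\int(1-Q(H_i))\,\sigma_i^n\to0$. So Lemma \ref{det_lem} implies
\begin{equation}\label{bad_set}
\int_{\{\chi_i\geq\delta\}}\sigma_i^n\to0\qquad\text{for every }\delta>0.
\end{equation}

\emph{Step 1: the functions $\sigma_i^n$ are uniformly integrable.} Let $\varepsilon>0$. By \eqref{primal} there is a positive feasible function $m$ with $\int m\geq E-\varepsilon$. The function
\[ R_i:=\theta(b_i,s_i-1)-b_i\,m^{1-1/q}+(s_i-1)\,m \]
is non-negative, and by \eqref{weak_duality} its integral is at most $2\varepsilon$ for large $i$. Let $U_i$ be the set where $c_q(b_i/s_i)^{q-1}\geq2\max m^{1-1/q}$. Since $\theta(b_i,s_i-1)\geq c_q\,b_i\,(b_i/s_i)^{q-1}$, on $U_i$ we have
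\[ R_i\geq\tfrac12\,\theta(b_i,s_i-1)\geq\tfrac12\,(b_i/s_i)^q=\tfrac12\,p^{-n}\sigma_i^n. \]
Thus $\int_{U_i}\sigma_i^n\leq4p^n\varepsilon$ for large $i$. Because $q>1$, the functions $\sigma_i$ are bounded outside $U_i$ by a constant that does not depend on $i$. This proves the claim.

\emph{Step 2: a limit map.} Put $\delta_0:=1/(4n^2)$. Where $\chi_i\leq\delta_0$, the eigenvalues of $H_i$ lie between $\frac1{2n}$ and $\frac3{2n}$. There Lemma \ref{jac_lem} gives $|dF_i|+|d\chi_i|\leq C\sigma_i$. (From now on $C$ denotes constants independent of $i$.) Choose a smooth function $\eta:\R\to[0,1]$ that equals $1$ on $(-\infty,\delta_0/2]$ and $0$ on $[\delta_0,\infty)$, and put $\eta_i:=\eta\circ\chi_i$. By \eqref{bad_set},
\[ \int|d\eta_i|^n\to0\qquad\text{and}\qquad\int(1-\eta_i)\,\sigma_i^n\to0. \]
After passing to a subsequence, $\eta_i$ therefore converges to a constant $c$, in $W^{1,n}$ and almost everywhere. By Step 1 the second integral tends to $(1-c)A$. Hence $c=1$.

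Embed $N$ isometrically in a Euclidean space $\R^K$ and define $G_i:=\eta_iF_i:M\to\R^K$. Then $|dG_i|\leq C\sigma_i$. So a subsequence of $(G_i)$ converges to a map $F$, weakly in $W^{1,n}$ and almost everywhere. Since $\eta_i\to1$, almost all values of $F$ lie in $N$.

\emph{Step 3: $F$ is a conformal covering.} Extend the volume form of $N$ to a smooth $n$-form $\Omega$ on $\R^K$. The $n\times n$ minors of $dG_i$ converge to those of $dF$ as distributions; this is the weak continuity of Jacobians (see \cite{Re}). By Step 1 they are uniformly integrable, so they converge weakly in $L^1$. The coefficients of $\Omega$, composed with $G_i$, converge boundedly almost everywhere. It follows that $\int G_i^*\Omega\to\int\Jac F$.

The forms $G_i^*\Omega$ and $F_i^*\Omega$ agree where $\chi_i<\delta_0/2$, and both are bounded by $C\sigma_i^n$. By \eqref{bad_set} we conclude that
\[ \int\Jac F=d\,\Vol(N,g_0). \]

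For $\delta\leq\delta_0/2$, Lemma \ref{jac_lem} shows that on the set $\{\chi_i<\delta\}$ we have
\[ \tfrac1n|dG_i|_1\leq(1+\varepsilon(\delta))\,\frac{\sigma_i}{n-1}, \]
where $\varepsilon(\delta)\to0$ as $\delta\to0$. The complement of this set is negligible by \eqref{bad_set}. So weak lower semicontinuity gives
\[ \int\big(\tfrac1n|dF|_1\big)^n\leq\frac{A}{(n-1)^n}=\int\Jac F. \]
On the other hand $\Jac F\leq(\frac1n|dF|_1)^n$ pointwise, with equality only if $dF$ is a non-negative multiple of an orientation preserving isometry. Hence equality holds almost everywhere. The map $F$ is not constant, as $\int\Jac F>0$. By the theorem quoted above it is a smooth conformal local diffeomorphism. Since $M$ is closed, it is a covering.

\emph{Step 4: $F$ is homotopic to $f$.} Let $Y$ be the $1$-skeleton of a smooth triangulation of $M$, and put $Y_z:=\varphi_z(Y)$ with $\varphi_z$ as in Lemma \ref{smoothing}. The average over $z$ of the length measures of the graphs $Y_z$ has a bounded density. By Fubini's theorem and Fatou's lemma there are a parameter $z$ and a subsequence such that $G_i$ and $\eta_i$ are bounded in $W^{1,n}(Y_z)$ and converge almost everywhere on $Y_z$ to $F$ and $1$. On a graph this implies uniform convergence. So $F_i\to F$ uniformly on $Y_z$, and for large $i$ the restrictions of $F_i$ and $F$ to $Y_z$ are homotopic. Since $Y_z$ carries the fundamental group of $M$ and $N$ is aspherical, $F$ is homotopic to $F_i$, and hence to $f$.
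\end{proof}

\subsection{The hyperbolic conformal class}

Now let $1\leq p\leq n$ be arbitrary again. The last step is a standard averaging argument.

\begin{lem}\label{upper}
If $g$ has constant curvature $-1$, then $C_p(M,[g])\leq(n-1)^n\Vol(M,g)$.
\end{lem}

\begin{proof}
Let $v\neq0$ be a radial Lipschitz function on $\Hy^n$ with compact support, and let $v_y$ be its translate with center $y$. For $g'=m^{2/n}g$ we have
\[ \mu_p(g')\int_{\Hy^n}|v_y|^p\,m\,dV_g\leq\int_{\Hy^n}|dv_y|^p\,m^{1-1/q}\,dV_g. \]
Integrate this over all $y$ in a fundamental domain. Since $|v_y(x)|$ and $|dv_y(x)|$ depend only on the distance between $x$ and $y$, the result is
\[ \mu_p(g')\,\|v\|_p^p\int_M m\,dV_g\leq\|dv\|_p^p\int_M m^{1-1/q}\,dV_g. \]
By H\"older's inequality it follows that
\[ \mu_p(g')^q\Vol(M,g')\leq\big(\|dv\|_p/\|v\|_p\big)^n\Vol(M,g). \]
Take $v=\max(e^{-cr}-e^{-cR},0)$, where $r$ is the distance from the center and $c>(n-1)/p$. Then $\|dv\|_p/\|v\|_p\to c$ as $R\to\infty$. Finally let $c\to(n-1)/p$.
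\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp_intro}]
Let $p_0:=\frac{n-1}{n-2}\leq p\leq n$. By \eqref{monotone}, \eqref{chain}, and Theorem \ref{duality},
\[ C_p(M,[g])\geq C_{p_0}(M,[g])\geq A. \]
If $C_p(M,[g])=A$, then Proposition \ref{rigid} shows that $f$ is homotopic to a conformal covering. Conversely, such a covering pulls $g_0$ back to a hyperbolic metric in $[g]$ of volume $d\,\Vol(N,g_0)$. Then $C_p(M,[g])\leq A$ by Lemma \ref{upper}.
\end{proof}

\end{document}
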